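\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Weak scalar curvature bounds without heat kernels]{Regularizing Ricci flow and weak lower scalar curvature bounds without heat kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
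We give short proofs of the three main theorems of Burkhardt-Guim on $C^0$ metrics: a regularizing Ricci flow exists and is unique, the pointwise scalar curvature bounds that it defines are unchanged by perturbations of order greater than two, and these bounds persist along the flow. The proofs use one weighted energy inequality, the maximum principle, and classical interior estimates.
\end{abstract}
\maketitle

\section{Introduction}

Scalar curvature involves two derivatives of the metric, and yet its lower bounds survive uniform limits. This was discovered by Gromov \cite{Gro}, and Bamler \cite{Bam} later derived it from the Ricci flow. Burkhardt-Guim \cite{BG} developed Bamler's argument into a pointwise notion of lower scalar curvature bound for $C^0$ metrics. Her theory rests on three facts:
\begin{enumerate}
\item \textbf{Regularization:} a $C^0$ metric on a closed manifold has a Ricci flow, unique up to isometry.
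\item \textbf{Stability:} the bound at a point is insensitive to changes of the metric that vanish there to order greater than two.
\item \textbf{Preservation:} a bound that holds at every point holds classically along the flow.
\end{enumerate}
The purpose of this paper is to prove all three by elementary means. We begin with the statements. All manifolds are smooth and connected.

Let $g_0$ be a $C^0$ metric on a closed manifold $M^n$. A \emph{regularizing Ricci flow} for $g_0$ consists of a smooth Ricci flow $(\tilde g_t)_{t\in(0,\tilde T]}$ on $M$ and a continuous surjection $\chi:M\to M$, such that for some smooth family of diffeomorphisms $(\chi_t)_{t\in(0,\tilde T]}$ we have
\[
\chi_t\to\chi\quad\text{and}\quad(\chi_t)_*\tilde g_t\to g_0\qquad\text{uniformly as }t\searrow0.
\]

\begin{theorem}[{\cite[Theorem 1.1]{BG}}]\label{thm:flow}
Every $C^0$ metric $g_0$ on a closed manifold has a regularizing Ricci flow whose diffeomorphisms satisfy $\diam\{\chi_s(x):0<s\le t\}\le C\sqrt t$, with $C$ independent of $x$ and $t$. If $(\tilde g^1_t,\chi^1)$ and $(\tilde g^2_t,\chi^2)$ are any two regularizing Ricci flows for $g_0$, then there is a diffeomorphism $\alpha$ of $M$ such that $\chi^1\circ\alpha=\chi^2$, and $\alpha^*\tilde g^1_t=\tilde g^2_t$ whenever both sides are defined.
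\end{theorem}

\begin{definition}[{\cite[Definition 1.2]{BG}}]\label{def:weak}
Let $0<\beta<1/2$. We say that $R(g_0)\ge\kappa$ at $x$ \emph{in the $\beta$-weak sense} if, for some regularizing Ricci flow and some $y\in\chi^{-1}(x)$,
\begin{equation}\label{eq:weak}
\inf_{\Lambda>0}\ \liminf_{t\searrow0}\ \inf_{B_{\tilde g_t}(y,\Lambda t^\beta)}R(\tilde g_t)\ \ge\ \kappa .
\end{equation}
\end{definition}

In the next statement, norms and distances may be measured with any fixed metric on $M'$.

\begin{theorem}[{cf.\ \cite[Theorem 1.4]{BG}}]\label{thm:stable}
Let $g_0'$ and $g_0''$ be $C^0$ metrics on closed manifolds $M'$ and $M''$. Let $\phi$ be a diffeomorphism from a neighborhood of $x_0'\in M'$ onto a neighborhood of $x_0''=\phi(x_0')\in M''$, and suppose that $|g_0'-\phi^*g_0''|\le K\,d(\cdot,x_0')^{2+\eta}$ near $x_0'$, for some $K,\eta>0$. Then there are regularizing Ricci flows for $g_0'$ and $g_0''$ whose scalar curvatures $R'_t=R((\chi'_t)_*\tilde g'_t)$ and $R''_t=R((\chi''_t)_*\tilde g''_t)$ satisfy
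\begin{equation}\label{eq:sharp}
|R'_t-\phi^*R''_t|(x)\le Ct^{-1}\big(d(x,x_0')+\sqrt t\,\big)^{2+\eta}
\end{equation}
for all $x$ near $x_0'$ and all small $t$. In particular, let $1/(2+\eta)<\beta<1/2$ and $0<\omega<(2+\eta)\beta-1$. Then for every $\Lambda>0$ and all sufficiently small $t$,
\begin{equation}\label{eq:omega}
\sup_{B(x_0',\Lambda t^\beta)}|R'_t-\phi^*R''_t|\le Ct^\omega,
\end{equation}
with $C$ independent of $t$ and $\Lambda$. For such $\beta$, the $\beta$-weak bound $R(g_0')\ge\kappa$ at $x_0'$ is equivalent to the $\beta$-weak bound $R(g_0'')\ge\kappa$ at $x_0''$.
\end{theorem}

\begin{theorem}[{cf.\ \cite[Theorem 1.5]{BG}}]\label{thm:preserve}
Let $g_0$ be a $C^0$ metric on a closed manifold $M$. Suppose that for every $x\in M$ there is $\beta\in(0,1/2)$ such that $R(g_0)\ge\kappa$ at $x$ in the $\beta$-weak sense. Then every regularizing Ricci flow for $g_0$ satisfies $R(\tilde g_t)\ge\kappa$ for all $t\in(0,\tilde T]$.
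\end{theorem}

In \cite{BG} the exponent $\beta$ is the same at all points. Here it may vary, at no cost in the proof. We also recover the approximation results of \cite{BG}.

\begin{corollary}\label{cor:approx}
A $C^0$ metric on a closed manifold satisfies the hypothesis of Theorem \ref{thm:preserve} if and only if it is a uniform limit of smooth metrics with $R\ge\kappa$. If $g_0^i\to g_0$ uniformly, $\kappa_i\to\kappa$, and each $g_0^i$ satisfies the hypothesis with constant $\kappa_i$, then $g_0$ satisfies it with constant $\kappa$.
\end{corollary}

We now compare our argument with earlier work. The main difficulty is to estimate the difference $w$ of two Ricci-DeTurck flows by its initial value. The linear equation for $w$ has a potential of size $1/t$, which cannot be integrated down to $t=0$. In \cite{BG} this is overcome with weighted versions of the Banach spaces of Koch and Lamm \cite{KL}, tensor heat kernel bounds on an evolving background, and Calder\'on-Zygmund theory. Cai and Wang \cite{CW} have extended the Koch-Lamm method to complete manifolds. Chan, Lai and Lee \cite{CLL} prove stability without these Banach spaces, but still by heat kernel estimates; see also \cite[\S2]{Lee}. Deruelle, Schulze and Simon \cite{DSS2} also use a heat kernel, to show that flows with the same initial data are exponentially close.

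We start instead from the $L^2$ lemma of Deruelle, Schulze and Simon \cite[Lemma 6.1]{DSS1}, in which the bad potential is absorbed by multiplying $|w|^2$ by a suitable bounded function. That lemma was used to prove uniqueness in \cite{DSS1} and by Lamm and Simon \cite{LS}. Our observation is that it gives all the pointwise information needed in \cite{BG}, once it is localized at scale $\sqrt t$ by an exponential weight in the manner of Gaffney \cite{Gaf} and Davies \cite{Dav}. The resulting estimate, Theorem \ref{thm:difference}, yields both the flow from $C^0$ data and \eqref{eq:sharp}. We use stationary background metrics, as in \cite{Sim}. The two flows in Theorem \ref{thm:stable} then solve the same equation near $x_0'$, so no error terms arise from comparing backgrounds. For Theorem \ref{thm:preserve} we keep the selection of points at dyadic times from \cite{Bam, BG}, but an explicit barrier replaces the Gaussian heat kernel bounds; related local maximum principles appear in \cite{LT}. The only results that we use without proof are the classical ones recalled in \S\ref{sec:prelim}.

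The paper is arranged as follows. In \S\ref{sec:apriori} we prove a priori estimates for smooth initial data. In \S\ref{sec:difference} we estimate the difference of two solutions and pass to $C^0$ data. Theorems \ref{thm:flow}, \ref{thm:stable} and \ref{thm:preserve} are proved in \S\ref{sec:rrf}, \S\ref{sec:pointwise} and \S\ref{sec:preserve} respectively.

\section{Preliminaries}\label{sec:prelim}

Fix a smooth metric $h$ on the closed manifold $M^n$. Unless we indicate otherwise, covariant derivatives, norms, distances, balls and integrals are those of $h$. The letter $c$ denotes constants that depend only on $n$, while $C$ may also depend on $(M,h)$ and on the number of derivatives being estimated. We use one small constant $\eps=\eps(n)\le1/8$. It is fixed by finitely many smallness conditions, imposed in \eqref{eq:g-h} and in Lemmas \ref{lem:apriori} and \ref{lem:energy}. The constants $c$ do not depend on $\eps$.

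\subsection{The Ricci-DeTurck equation}

The Ricci-DeTurck equation with background $h$ is
\begin{equation}\label{eq:RDT}
\partial_tg=-2\Ric(g)+\mathcal L_Wg,\qquad W^k=g^{ab}\big(\Gamma(g)^k_{ab}-\Gamma(h)^k_{ab}\big).
\end{equation}
Put $P=\partial_t-g^{ab}\nabla_a\nabla_b$, and let $*$ denote linear combinations of contractions with respect to $h$. By \cite[Lemma 2.1]{Shi}, equation \eqref{eq:RDT} reads
\begin{equation}\label{eq:nondiv}
Pg=g^{-1}*g^{-1}*\nabla g*\nabla g+g^{-1}*g*\Rm(h).
\end{equation}
Equivalently,
\begin{equation}\label{eq:div}
\partial_tg=\nabla_a(g^{ab}\nabla_bg)+Q(g),
\end{equation}
where $Q(g)$ has the same form as the right side of \eqref{eq:nondiv}. For smooth initial data there is a smooth solution on $M$ for a short time \cite{De}. It can be continued as long as it stays uniformly equivalent to $h$ and each of its derivatives stays bounded. We also use that a smooth Ricci flow on a closed manifold is determined by its initial metric \cite[Theorem 5.2.2]{Top}.

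Suppose that a solution satisfies $|g-h|\le2\eps$. Then $\frac34h\le g\le\frac54h$, and $|Pg|+|Q(g)|\le c|\nabla g|^2+C$. Pair \eqref{eq:nondiv} and \eqref{eq:div} with $2(g-h)$. In both cases the product rule produces the term $-2g^{ab}\langle\nabla_ag,\nabla_bg\rangle\le-\frac85|\nabla g|^2$, and the lower order terms contribute at most $c\eps|\nabla g|^2+C$. So, for small $\eps$,
\begin{equation}\label{eq:g-h}
\begin{aligned}
P|g-h|^2&\le-|\nabla g|^2+C,\\
\partial_t|g-h|^2&\le\nabla_a\big(2g^{ab}\langle\nabla_bg,g-h\rangle\big)-|\nabla g|^2+C.
\end{aligned}
\end{equation}

\subsection{Scalar curvature and the maximum principle}

If $\partial_t\Psi_t=-W(t)\circ\Psi_t$ for a family of diffeomorphisms $\Psi_t$, then $\Psi_t^*g(t)$ is a Ricci flow. Along a Ricci flow, $\partial_tR=\Delta R+2|\Ric|^2$. On functions we have $\Delta_g+W\cdot\nabla=g^{ab}\nabla_a\nabla_b$. Hence, along \eqref{eq:RDT},
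\begin{equation}\label{eq:PR}
PR(g)=2|\Ric(g)|_g^2\ge0.
\end{equation}
We also need the formula
\begin{equation}\label{eq:R}
R(g)=g^{-1}*g^{-1}*\nabla^2g+g^{-1}*g^{-1}*g^{-1}*\nabla g*\nabla g+g^{ab}\Ric(h)_{ab}.
\end{equation}
The maximum principle will be used in this form: if $Pv\le C_0$ on $M\times[t_1,t_2]$, then $\max v(\cdot,t_2)\le\max v(\cdot,t_1)+C_0(t_2-t_1)$.

\subsection{Interior estimates}\label{sec:interior}

Let $u$ be a smooth vector-valued function on $Z=\{z\in\R^n:|z|<1\}\times(\frac12,1]$, and let $(a^{ij})$ be symmetric with eigenvalues in $[\frac14,4]$. We use two standard estimates; see \cite{LSU, Lie}.
\begin{enumerate}
\item[(I)] If $\partial_tu=a^{ij}(z,u)\partial_i\partial_ju+N(z,u,\partial u)$, then $|\partial^ku(0,1)|$ is bounded in terms of $k$, $\sup_Z(|u|+|\partial u|)$, and bounds for $a$, $N$ and finitely many of their derivatives.
\item[(II)] If $\partial_tu=a^{ij}\partial_i\partial_ju+b^i\partial_iu+b^0u$, with matrix-valued $b^i$ and $b^0$, then $|\partial^ku(0,1)|\le C\|u\|_{L^2(Z)}$. Here $C$ depends on $k$ and on bounds for the coefficients and finitely many of their spatial derivatives.
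\end{enumerate}
Estimate (I) is obtained by applying the scalar Krylov-Safonov, $W^{2,p}$ and Schauder estimates, in this order, to each component. Estimate (II) is Caccioppoli's inequality for $u,\partial u,\partial^2u,\dots$, followed by the Sobolev embedding.

Fix $r_0\in(0,\frac12]$ such that every ball of radius $r_0$ carries normal coordinates in which $\frac12(\delta_{ij})\le(h_{ij})\le2(\delta_{ij})$. For $t\le r_0^2$, to \emph{rescale} a tensor $w$ at $(x,t)$ means to form $u(z,\sigma)=(w_{ij}(\sqrt t\,z,t\sigma))$ on $Z$, in normal coordinates at $x$. A solution of \eqref{eq:RDT} rescales to a solution with background $h_{ij}(\sqrt t\,z)$, and each derivative of this background is bounded uniformly in $(x,t)$.

\section{Regularity of solutions with smooth initial data}\label{sec:apriori}

The estimates of this section are due to Simon \cite{Sim}, who built on the work of Shi \cite{Shi}. On a closed manifold their proof is short, so we include it.

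\begin{lemma}\label{lem:apriori}
There are $T\in(0,r_0^2]$ and constants $C_k$, depending only on $(M,h)$, with the following property. If $g_0$ is smooth and $|g_0-h|\le\eps$, then \eqref{eq:RDT} has a smooth solution on $M\times[0,T]$ with $g(0)=g_0$, and
\begin{equation}\label{eq:controlled}
|g-h|\le2\eps,\qquad|\nabla^kg|\le C_kt^{-k/2}\quad(k\ge1).
\end{equation}
\end{lemma}

\begin{proof}
Let $F=2|g-h|^2+t|\nabla g|^2$, so that $F\le2\eps^2$ at $t=0$. Consider an initial time interval, of length at most $1$, on which $F\le4\eps^2$. Differentiating \eqref{eq:nondiv} and commuting derivatives gives
\[
|P\nabla g|\le c\big(|\nabla g||\nabla^2g|+|\nabla g|^3\big)+C\big(|\nabla g|+1\big).
\]
By Young's inequality,
\[
P|\nabla g|^2\le-\tfrac85|\nabla^2g|^2+2|\nabla g||P\nabla g|\le c|\nabla g|^4+C.
\]
Together with \eqref{eq:g-h} and $t|\nabla g|^2\le4\eps^2$, this shows that for small $\eps$,
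\[
PF\le\big(ct|\nabla g|^2-1\big)|\nabla g|^2+C_0\le C_0,
\]
where $C_0=C_0(M,h)$. Thus $F\le2\eps^2+C_0t$ on the interval. Set $T=\min\{r_0^2,\eps^2/C_0\}$. By continuity, $F\le3\eps^2$ for as long as the solution exists and $t\le T$. This gives the bounds on $g-h$ and $\nabla g$. The bounds for $k\ge2$ follow by rescaling $g$ at $(x,t)$ and applying (I). They allow the solution to be continued up to time $T$.
\end{proof}

For $U\subset M$ open and $T'\le T$, we call $g$ a \emph{controlled solution} on $U\times[0,T']$ if it is continuous there, and for $t>0$ is a smooth solution of \eqref{eq:RDT} satisfying \eqref{eq:controlled} with some constants $C_k$. From now on $C$ may depend on these constants.

\section{Stability of the difference of two Ricci-DeTurck flows}\label{sec:difference}

This section is devoted to the following estimate.

\begin{theorem}\label{thm:difference}
Let $g$ and $g'$ be controlled solutions on $U\times[0,T']$, and let $w=g-g'$. Suppose that $\overline{B(x,\delta)}\subset U$ and $0<t\le\min\{T',\delta^2/4\}$. Then for every $k\ge0$,
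\begin{equation}\label{eq:difference}
t^k|\nabla^kw|^2(x,t)\le Ct^{-n/2}\bigg(\int_{B(x,\delta)}e^{-2d(x,y)/\sqrt t}\,|w(y,0)|^2\,dy+e^{-2\delta/\sqrt t}\bigg).
\end{equation}
If $U=M$, one may take $\delta=\infty$, and the last term is then absent.
\end{theorem}

We first prove an energy inequality. The multiplier $\mu$ is that of \cite[Lemma 6.1]{DSS1}.

\begin{lemma}\label{lem:energy}
There is $\lambda=\lambda(n)$ such that, in the setting of Theorem \ref{thm:difference}, the function
\[
\mu=1+\lambda f,\qquad f=|g-h|^2+|g'-h|^2,
\]
satisfies $1\le\mu\le2$, and for every Lipschitz function $\zeta$ with compact support in $U$,
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int\zeta^2\mu|w|^2\le C\int\big(\zeta^2+|\nabla\zeta|^2\big)|w|^2\qquad(t>0).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=(|\nabla g|^2+|\nabla g'|^2)^{1/2}$ and $D=(|\nabla w|^2+G^2|w|^2)^{1/2}$. Subtracting the equations \eqref{eq:div} for $g$ and $g'$ gives
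\[
\partial_tw=\nabla_aA^a+Q(g)-Q(g'),\qquad A^a=g^{ab}\nabla_bw+(g^{ab}-g'^{ab})\nabla_bg'.
\]
We have $|g^{-1}-g'^{-1}|\le c|w|$, and therefore
\[
|Q(g)-Q(g')|\le c\big(G|\nabla w|+G^2|w|\big)+C|w|.
\]
Pair the equation with $2w$ and put $Y^a=2\langle A^a,w\rangle$. Since $-2\langle A^a,\nabla_aw\rangle\le-\frac85|\nabla w|^2+cG|w||\nabla w|$, Young's inequality gives a constant $c_1=c_1(n)$ with
\begin{equation}\label{eq:w2}
\partial_t|w|^2\le\dv Y-|\nabla w|^2+c_1G^2|w|^2+C|w|^2,\qquad|Y|\le c|w|D.
\end{equation}
The term $c_1G^2|w|^2$ is the obstruction, since $G^2$ is only known to be $O(1/t)$. It is cancelled by the evolution of $f$. Indeed, adding the second inequality of \eqref{eq:g-h} for $g$ and for $g'$, we obtain a vector field $V$ with
\begin{equation}\label{eq:f}
\partial_tf\le\dv V-G^2+C,\qquad|V|+|\nabla f|\le c\eps G.
\end{equation}
Choose $\lambda=2c_1+1$, and then require $8\lambda\eps^2\le1$, so that $1\le\mu\le2$. Multiply \eqref{eq:w2} by $\mu$ and \eqref{eq:f} by $\lambda|w|^2$, and add. With $S=\mu Y+\lambda|w|^2V$, the result is
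\[
\partial_t(\mu|w|^2)\le\dv S-D^2+C|w|^2-\lambda\langle\nabla f,Y\rangle-\lambda\langle\nabla|w|^2,V\rangle.
\]
The last two terms are bounded by $c\lambda\eps G|w|D\le c\lambda\eps D^2$, which is at most $\frac12D^2$ for small $\eps$. Also $|S|\le c|w|D$. Multiply by $\zeta^2$ and integrate by parts. Since
\[
2|\zeta||\nabla\zeta||S|\le\tfrac12\zeta^2D^2+c|\nabla\zeta|^2|w|^2,
\]
we arrive at \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:difference}]
Fix $(x,t)$, let $r=\sqrt t$, and define
\[
\zeta=\max\big\{e^{-d(x,\cdot)/r}-e^{-\delta/r},\,0\big\},\qquad E(s)=\int\zeta^2\mu|w|^2(\cdot,s).
\]
Then $|\nabla\zeta|\le r^{-1}(\zeta+e^{-\delta/r})$ almost everywhere. As $|w|\le1$ and $t\le1$, Lemma \ref{lem:energy} gives
\[
E'(s)\le Ct^{-1}\big(E(s)+e^{-2\delta/r}\big).
\]
Since $E$ is continuous on $[0,t]$, Gronwall's inequality yields $E(s)\le C(E(0)+e^{-2\delta/r})$ for $0\le s\le t$. On $B(x,r)$ we have $\zeta\ge e^{-1}-e^{-2}$, because $\delta\ge2r$. Hence
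\begin{equation}\label{eq:L2}
\sup_{0\le s\le t}\int_{B(x,r)}|w(\cdot,s)|^2\le C\bigg(\int_{B(x,\delta)}e^{-2d(x,y)/r}|w(y,0)|^2\,dy+e^{-2\delta/r}\bigg).
\end{equation}

Next subtract the equations \eqref{eq:nondiv} for $g$ and $g'$, using $g^{-1}-g'^{-1}=-g^{-1}wg'^{-1}$. This gives a linear system
\[
\partial_sw=g^{ab}\nabla_a\nabla_bw+b_1*\nabla w+b_0*w,
\]
where $|\nabla^jb_1|\le Cs^{-(j+1)/2}$ and $|\nabla^jb_0|\le Cs^{-(j+2)/2}$ by \eqref{eq:controlled}. After rescaling at $(x,t)$, every spatial derivative of the coefficients is uniformly bounded on $Z$. So (II) gives
\[
t^k|\nabla^kw|^2(x,t)\le Ct^{-n/2}\sup_{t/2\le s\le t}\int_{B(x,r)}|w(\cdot,s)|^2,
\]
and \eqref{eq:difference} follows from \eqref{eq:L2}.
\end{proof}

To evaluate the integral in \eqref{eq:difference}, note that $\vol B(x,s)\le Cs^n$ for all $s>0$. Summing over shells of width $\sqrt t$, we get, for each $p\ge0$,
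\begin{equation}\label{eq:moments}
t^{-n/2}\int_Me^{-2d(x,y)/\sqrt t}\,d(x,y)^p\,dy\le C(p)\,t^{p/2}.
\end{equation}
We say that $h$ is a \emph{background for} a $C^0$ metric $g_0$ if $\sup_M|g_0-h|<\eps$. Every $C^0$ metric has a background, by smooth approximation.

\begin{corollary}\label{cor:C0}
If $h$ is a background for $g_0$, then there is a unique controlled solution $g(t)$ on $M\times[0,T]$ with $g(0)=g_0$. If $g_0^i\to g_0$ uniformly, then the corresponding solutions converge to $g$ uniformly on $M\times[0,T]$, and smoothly on compact subsets of $M\times(0,T]$.
\end{corollary}

\begin{proof}
By \eqref{eq:difference} with $\delta=\infty$ and \eqref{eq:moments} with $p=0$, any two controlled solutions on $M\times[0,T]$ satisfy
\begin{equation}\label{eq:Lipschitz}
t^{k/2}|\nabla^k(g-g')|\le C\sup_M|g(0)-g'(0)|.
\end{equation}
This gives uniqueness. Approximate $g_0$ uniformly by smooth metrics, and apply Lemma \ref{lem:apriori} to them. By \eqref{eq:Lipschitz} the resulting solutions are Cauchy in $C^0(M\times[0,T])$, and also in every $C^k$ away from $t=0$, since the equation controls time derivatives. The limit is a controlled solution with the constants $C_k$ of Lemma \ref{lem:apriori}. These constants do not depend on $g_0$, so \eqref{eq:Lipschitz} also proves the last statement.
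\end{proof}

\section{Existence and uniqueness of the regularizing Ricci flow}\label{sec:rrf}

Let $h$ be a background for $g_0$, and let $g(t)$ be given by Corollary \ref{cor:C0}. For $\tau\in(0,T]$, define diffeomorphisms $(\Psi_t)_{t\in(0,T]}$ by
\begin{equation}\label{eq:Psi}
\partial_t\Psi_t=-W(t)\circ\Psi_t,\qquad\Psi_\tau=\id.
\end{equation}
Since $|W|\le c|\nabla g|\le Ct^{-1/2}$, we have
\begin{equation}\label{eq:drift}
d(\Psi_t(x),\Psi_s(x))\le C|\sqrt t-\sqrt s|.
\end{equation}
Thus $\Psi_t$ converges uniformly as $t\searrow0$ to a continuous map $\Psi_0$, and \eqref{eq:drift} also holds for $s=0$. The image of $\Psi_0$ is compact and dense, so $\Psi_0$ is onto. It follows that $(\Psi_t^*g(t),\Psi_0)$ is a regularizing Ricci flow for $g_0$, with $\chi_t=\Psi_t$.

We now show that there are no others. As in \cite[\S5]{BG}, we restart the Ricci-DeTurck flow from small positive times.

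\begin{proposition}\label{prop:unique}
Let $((\tilde g_t)_{t\in(0,\tilde T]},\chi)$ be a regularizing Ricci flow for $g_0$, and take $\tau<\min\{T,\tilde T\}$ in \eqref{eq:Psi}. Then there is a diffeomorphism $\alpha$ of $M$ such that
\[
\tilde g_t=\alpha^*\Psi_t^*g(t)\quad(0<t\le\tau),\qquad\chi=\Psi_0\circ\alpha.
\]
\end{proposition}

\begin{proof}
For small $s>0$, Lemma \ref{lem:apriori} gives a solution $g^s(t)$, smooth on $M\times[0,T]$, with $g^s(0)=(\chi_s)_*\tilde g_s$. By Corollary \ref{cor:C0}, $g^s\to g$ smoothly for positive times as $s\searrow0$. Let $\Psi^s_t$ solve \eqref{eq:Psi} for $g^s$. These maps are diffeomorphisms for all $t\in[0,T]$, they satisfy \eqref{eq:drift} with $C$ independent of $s$, and $\Psi_t^s\to\Psi_t$ smoothly for each $t>0$.

Put $\alpha_s=(\Psi^s_0)^{-1}\circ\chi_s$. Then $\alpha_s^*(\Psi^s_t)^*g^s(t)$ is a smooth Ricci flow with initial metric $\tilde g_s$. By uniqueness of smooth Ricci flows and by \eqref{eq:drift}, for $s\le\tilde T-\tau$ and $0\le t\le\tau$ we have
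\begin{equation}\label{eq:restart}
\tilde g_{s+t}=\alpha_s^*(\Psi^s_t)^*g^s(t),\qquad d(\Psi^s_t\circ\alpha_s,\chi_s)\le C\sqrt t.
\end{equation}
At $t=\tau$ this says that $\alpha_s$ is an isometry from $\tilde g_{s+\tau}$ to $g^s(\tau)$, and both of these metrics converge smoothly as $s\searrow0$. So the first derivatives of $\alpha_s$ and $\alpha_s^{-1}$ are uniformly bounded. The transformation law for Christoffel symbols then bounds the higher derivatives inductively. By Arzel\`a-Ascoli, $\alpha_s$ converges smoothly to a diffeomorphism $\alpha$ along some sequence $s\searrow0$. Passing to the limit in \eqref{eq:restart} for fixed $t>0$ gives $\tilde g_t=\alpha^*\Psi_t^*g(t)$ and $d(\Psi_t\circ\alpha,\chi)\le C\sqrt t$. Finally let $t\searrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Existence was shown above, and the diameter bound is \eqref{eq:drift}. Given two regularizing Ricci flows, apply Proposition \ref{prop:unique} to both with the same small $\tau$, obtaining $\alpha_1$ and $\alpha_2$. Then $\alpha=\alpha_1^{-1}\circ\alpha_2$ satisfies $\chi^1\circ\alpha=\chi^2$, and $\alpha^*\tilde g^1_t=\tilde g^2_t$ for $t\le\tau$. Uniqueness of smooth Ricci flows extends this identity to later times.
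\end{proof}

\section{Pointwise lower bounds under perturbation of the metric}\label{sec:pointwise}

We first express Definition \ref{def:weak} in terms of the Ricci-DeTurck flow.

\begin{lemma}\label{lem:equiv}
Let $h$ be a background for $g_0$, let $g(t)$ be given by Corollary \ref{cor:C0}, and let $0<\beta<1/2$. For every regularizing Ricci flow for $g_0$ and every $y\in\chi^{-1}(x)$, the left side of \eqref{eq:weak} equals
\[
\underline R_\beta(x):=\inf_{\Lambda>0}\ \liminf_{t\searrow0}\ \inf_{B(x,\Lambda t^\beta)}R(g(t)).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:unique}, for small $t$ the map $\Psi_t\circ\alpha$ is an isometry from $\tilde g_t$ to $g(t)$. It sends $y$ to a point $y_t$ with $d(y_t,x)\le C\sqrt t$. Since $\beta<1/2$ and $\frac34h\le g(t)\le\frac54h$, for each $\Lambda$ and all small $t$ we have
\[
B(x,\tfrac14\Lambda t^\beta)\subset B_{g(t)}(y_t,\Lambda t^\beta)\subset B(x,3\Lambda t^\beta).
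\]
Taking the infimum over $\Lambda$ removes the factors $\frac14$ and $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
We first choose backgrounds that agree near $x_0'$. The pointwise condition $|h-g_0|_{g_0}<\eps/2$ is convex in $h$, and it implies $|g_0-h|_h<\eps$. Choose smooth metrics $h'$ on $M'$ and $\hat h$ on $M''$ that satisfy this condition for $g_0'$ and $g_0''$ respectively. Since $g_0'=\phi^*g_0''$ at $x_0'$, the metric $\phi_*h'$ satisfies it for $g_0''$ on a neighborhood of $x_0''$. Let $\xi:M''\to[0,1]$ be a cutoff function supported in that neighborhood and equal to $1$ near $x_0''$. Then $h''=\xi\,\phi_*h'+(1-\xi)\hat h$ is a background for $g_0''$, and $\phi^*h''=h'$ on a neighborhood $U$ of $x_0'$. We measure everything with $h'$, and shrink $U$ so that the hypothesis on $g_0'-\phi^*g_0''$ holds on $U$.

Let $g'(t)$ and $g''(t)$ be the solutions from Corollary \ref{cor:C0}, and take the regularizing Ricci flows constructed from them in \S\ref{sec:rrf}. Thus $R'_t=R(g'(t))$ and $R''_t=R(g''(t))$. For small $T'$, both $g'(t)$ and $\phi^*g''(t)$ are controlled solutions on $U\times[0,T']$ with the same background $h'$. Let $w$ be their difference, and fix $\delta$ with $\overline{B(x_0',2\delta)}\subset U$. In the rest of the proof $C$ may depend on $K$, $\eta$ and $\delta$. For $x\in B(x_0',\delta)$ and $y\in B(x,\delta)$,
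\[
|w(y,0)|^2\le C\big(d(x,x_0')^{4+2\eta}+d(x,y)^{4+2\eta}\big).
\]
Moreover $t^{-n/2}e^{-2\delta/\sqrt t}\le Ct^{2+\eta}$. Hence \eqref{eq:difference} and \eqref{eq:moments} give, for $t\le\min\{T',\delta^2/4\}$,
\[
t^{k/2}|\nabla^kw|(x,t)\le C\big(d(x,x_0')+\sqrt t\,\big)^{2+\eta}\qquad(k=0,1,2).
\]
On the other hand, \eqref{eq:R} and \eqref{eq:controlled} give
\[
|R'_t-\phi^*R''_t|\le C\big(|\nabla^2w|+t^{-1/2}|\nabla w|+t^{-1}|w|\big).
\]
These two inequalities prove \eqref{eq:sharp}.

On $B(x_0',\Lambda t^\beta)$ the right side of \eqref{eq:sharp} is at most $C(\Lambda+1)^{2+\eta}t^{(2+\eta)\beta-1}$. This is at most $Ct^\omega$ once $t$ is small, which is \eqref{eq:omega}. Finally, $\phi$ maps small $h'$-balls about $x_0'$ onto the $h''$-balls of the same radius about $x_0''$. So \eqref{eq:omega} shows that $\underline R_\beta(x_0')$ for $g_0'$ equals $\underline R_\beta(x_0'')$ for $g_0''$, and Lemma \ref{lem:equiv} completes the proof.
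\end{proof}

\section{Preservation of weak lower bounds along the flow}\label{sec:preserve}

Theorem \ref{thm:preserve} follows from a statement about subsolutions.

\begin{lemma}\label{lem:barrier}
Let $g$ be a controlled solution on $M\times[0,T]$. Let $v$ be a smooth function on $M\times(0,T]$ with $Pv\le0$ and $v\le K/t$, and suppose that $v$ is positive somewhere. Then there are $\theta>0$, $x_\infty\in M$, and points $(x_j,t_j)$ with $t_j\searrow0$, such that
\[
v(x_j,t_j)\ge\theta,\qquad d(x_j,x_\infty)\le C\sqrt{t_j}\,\log(1/t_j),
\]
where $C$ may depend on $K$.
\end{lemma}

\begin{proof}
Embed $M$ smoothly in a Euclidean space. The Euclidean distance $\|x-y\|$ is comparable to $d(x,y)$. Given $(x,t)\in M\times(0,T]$, let $\rho(y)=(1+\|y-x\|^2/t)^{1/2}$. The function $(1+\|z\|^2)^{1/2}$ has bounded first and second derivatives, and $t\le1$, so $|\nabla\rho|^2+|\nabla^2\rho|\le C/t$ on $M$. Hence there is a constant $L\ge0$, independent of $(x,t)$, such that
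\[
H(y,s)=t\exp\big(\rho(y)+Ls/t\big)
\]
satisfies $PH\ge0$. The maximum principle for $v-H$ on $M\times[t/2,t]$ gives a point $x'$ with $(v-H)(x',t/2)\ge(v-H)(x,t)$. In particular,
\begin{equation}\label{eq:step}
v(x',t/2)\ge v(x,t)-e^{L+1}t+t\,e^{\|x'-x\|/\sqrt t}.
\end{equation}

Since $\max v(\cdot,t)$ is nonincreasing in $t$, we can choose $\theta>0$ and $(x_0,t_0)$ with $v(x_0,t_0)\ge2\theta$ and $2e^{L+1}t_0\le\theta$. Let $t_j=2^{-j}t_0$, and obtain $x_{j+1}$ by applying \eqref{eq:step} at $(x_j,t_j)$. As $e^{L+1}\sum_jt_j\le\theta$, adding the first $j+1$ of these inequalities gives
\[
2K/t_j\ \ge\ v(x_{j+1},t_{j+1})\ \ge\ \theta+t_j\,e^{\|x_{j+1}-x_j\|/\sqrt{t_j}}.
\]
Thus $v(x_j,t_j)\ge\theta$ for all $j$, and $\|x_{j+1}-x_j\|\le\sqrt{t_j}\log(2K/t_j^2)$. Summing over $j$ shows that $x_j$ converges to a point $x_\infty$ at the stated rate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:preserve}]
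Let $h$ be a background for $g_0$, let $g(t)$ be given by Corollary \ref{cor:C0}, and put $v=\kappa-R(g(t))$. Then $Pv\le0$ by \eqref{eq:PR}, and $v\le K/t$ for some $K$ by \eqref{eq:R} and \eqref{eq:controlled}. Suppose that $v$ is positive somewhere, and apply Lemma \ref{lem:barrier}. For each $\beta<1/2$ we have $x_j\in B(x_\infty,t_j^\beta)$ when $j$ is large, so $\underline R_\beta(x_\infty)\le\kappa-\theta$. By Lemma \ref{lem:equiv}, this contradicts the hypothesis at $x_\infty$. Therefore
\begin{equation}\label{eq:preserved}
R(g(t))\ge\kappa\quad\text{on }M\times(0,T].
\end{equation}
By Proposition \ref{prop:unique}, every regularizing Ricci flow for $g_0$ has $R(\tilde g_t)\ge\kappa$ for small $t$. The maximum principle for smooth Ricci flows gives the bound at later times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:approx}]
We prove the second statement first. A background for $g_0$ is a background for $g_0^i$ when $i$ is large. By \eqref{eq:preserved}, the corresponding solutions satisfy $R(g^i(t))\ge\kappa_i$. Corollary \ref{cor:C0} gives $R(g(t))\ge\kappa$, and Lemma \ref{lem:equiv} then gives the weak bound for $g_0$ at every point.

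A smooth metric with $R\ge\kappa$ satisfies the weak bound, since its ordinary Ricci flow is a regularizing one with $\chi=\id$. By the second statement, so does every metric that is a uniform limit of such metrics. Conversely, if $g_0$ satisfies the weak bound everywhere, then the smooth metrics $g(t)$ satisfy \eqref{eq:preserved} and converge uniformly to $g_0$.
\end{proof}

\end{document}
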